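# The Covariant Tolman-Oppenheimer-Volkoff Equations without Quadratures: the Isotropic Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the isotropy constraint of the covariant Tolman-Oppenheimer-Volkoff equations without any integration. The metric, the pressure and the density are given in terms of one free function, its derivatives and the inverse of one fixed elementary function. A single free function covers, from centre to surface, any regular star whose mean density does not increase outwards. We prove that no general formula of this kind can be elementary or can use one of the usual radial coordinates. The same variables show that elementary exact solutions are dense among physically acceptable stars, and they determine all pointwise generating theorems.

## I. Introduction

The static sphere of perfect fluid is the basic model of a star in General Relativity. When no equation of state is assigned, the field equations reduce to one condition on two metric coefficients: the radial and tangential pressures must be equal. The solutions therefore depend on a free function, and it is natural to ask how explicit this dependence can be made.

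Carloni and Vernieri [1] addressed this question by writing the Tolman-Oppenheimer-Volkoff (TOV) equations in the 1+1+2 covariant formalism [2]. They traced the difficulty of the problem to a differential constraint between the metric coefficients, and integrated it for particular choices of $g_{tt}$ to obtain two physically relevant solutions. They also recovered and extended the generating theorems of Boonserm, Visser and Weinfurtner [3].

The constraint has a long history. Wyman [4] noticed that it can be solved by quadratures, and algorithms with two nested integrations were developed in Refs. [5–7]. Further algorithms use isotropic coordinates [8, 9]. To our knowledge, the most economical are those of Fodor [10], which is related to earlier work by Burlankov [11], and of Lake in isotropic coordinates [6]. Both need one integration to complete the metric. Rahman and Visser [9] expected integrations to be unavoidable.

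Few of the classical solutions are physically acceptable [12], although some infinite families are now known [6, 13]. Recent work has provided series and Padé solutions for a given equation of state [14], a covariant phase space analysis [15] and anisotropic generating theorems [16].

In this paper we remove the last integration, globally in the star, and show that the resulting formula is optimal in two precise senses. We also construct elementary solutions which approximate every acceptable star, and generating theorems which contain arbitrary functions instead of constants.

The general idea goes back to Monge, Engel, Hilbert and Cartan [17], and is called flatness in control theory [18]: two generic Pfaffian equations in four variables have a local normal form which can be solved without integrals. That theory does not provide the normalising variables in closed form, nor their domain. Here we find both for the TOV equations.

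Section II collects the 1+1+2 equations, and Section III brings them to normal form. Section IV gives the general solution and proves its optimality. Section V deals with physically relevant solutions and Section VI with generating theorems. We conclude in Section VII.

We set $c=8\pi G=1$, use the signature $(-,+,+,+)$ and measure lengths in a fixed unit. A comma denotes differentiation, and "smooth" means $C^\infty$.

## II. 1+1+2 equations for static and spherically symmetric spacetimes

The geometry is described by the acceleration $\mathcal A$ of the static observers, the expansion $\phi$ of the unit radial vector, the Gaussian curvature $K$ of the symmetry spheres and the Weyl scalar $\mathcal E$. A hat denotes the derivative along the unit radial vector. For an isotropic fluid of density $\mu$ and pressure $p$, the field equations [1, 2] can be arranged as

$$
\begin{aligned}
&\hat K=-\phi K,\qquad \mu=K-\hat\phi-\tfrac34\phi^2,\qquad p=\tfrac14\phi^2+\mathcal A\phi-K,\\
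&\hat{\mathcal A}=-(\mathcal A+\phi)\mathcal A+\tfrac12(\mu+3p).
\end{aligned}\tag{1}
$$

The Weyl scalar and the conservation law are

$$
\mathcal E=\tfrac13(\mu+3p)-\mathcal A\phi,\qquad \hat p=-(\mu+p)\mathcal A. \tag{2}
$$

### A. Relation with the metric coefficients

For the line element

$$
ds^2=-A\,dt^2+dl^2+r^2d\Omega^2,\qquad dl^2=B\,dr^2, \tag{3}
$$

the hat is $d/dl$, and $\mathcal A=\hat A/2A$, $\phi=2\hat r/r$, $K=r^{-2}$. We define

$$
z=\tfrac12 r\phi,\qquad g=r\mathcal A,\qquad \sigma=z+g, \tag{4}
$$

so that $z^2=1/B=1-2m/r$, with $m_{,r}=\mu r^2/2$. The variable $\sigma$ appears in Refs. [10, 11].

The first line of Eqs. (1) defines $\mu$ and $p$. In particular,

$$
r^2p=z^2+2gz-1=\sigma^2-g^2-1. \tag{5}
$$

Substituting $\mu$ and $p$ in the second line leaves a single condition,

$$
r\hat\sigma=\sigma^2-2g^2-1. \tag{6}
$$

In the variables $Y=\mathcal A/\phi$, $\mathcal K=K/\phi^2$ and $\rho=2\ln r$, this is the constraint of Ref. [1]:

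$$
(2Y+1)\mathcal K_{,\rho}-4\mathcal K^2-\mathcal K\,[4Y_{,\rho}+4(Y-1)Y-1]=0 .
$$

The mean density $\bar\mu=6m/r^3$ satisfies $3\mathcal E=\mu-\bar\mu=r\bar\mu_{,r}/3$. Buchdahl's hypothesis [19] that $\bar\mu$ does not increase outwards therefore reads $\mathcal E\le0$. It holds whenever $\mu$ does not increase outwards.

### B. Regularity and junction conditions

By a *star* we mean a solution on $0\le r\le R$ such that:

1. $A$ and $B$ are smooth positive functions of $r^2$, and $B(0)=1$;
2. $\mu\ge0$ everywhere, and $p>0$ for $r<R$;
3. $p(R)=0$.

The last condition allows the junction with a Schwarzschild exterior of mass $M=m(R)$, after a constant rescaling of $t$ [1].

We call a star *acceptable* if, in addition, $d\mu/d(r^2)<0$ and $dp/d\mu<1$ on $0\le r\le R$. By Eqs. (2), in its interior $\mu$ and $p$ are then positive and decreasing, $0<dp/d\mu<1$ and $p<\mu$. Thus the physical requirements of Refs. [1, 12] are met.

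## III. 1+1+2 TOV equations in normal form

Suppose that $g>0$ and $\sigma>0$, and set

$$
U=Ar^2,\qquad V=\frac{\sigma^2-1}{U}=\frac{p+\mathcal A^2}{A},\qquad \eta=\sqrt2\ln A,\qquad e^{\chi}=\frac{U}{\sqrt2\,g}. \tag{7}
$$

These definitions give $r\hat U=2\sigma U$, $r\hat\eta=\sqrt8\,g$ and $r\hat V=2\sigma(r\hat\sigma-\sigma^2+1)/U$. Hence Eq. (6) is equivalent to $r\hat V=-4\sigma g^2/U$, and we obtain

$$
dU=\sigma e^{\chi}d\eta,\qquad dV=-\sigma e^{-\chi}d\eta,\qquad \sigma=\sqrt{1+UV}. \tag{8}
$$

Conversely, take a solution of Eqs. (8) with $U>0$ and $d\eta\ne0$. Define $A$, $r$ and $g$ by Eqs. (7), and put $dl=r\,d\eta/(\sqrt8\,g)$. Then $g=r\mathcal A$, the first of Eqs. (8) gives $\sigma=\hat r+g$, and the second gives Eq. (6).

Eliminating $\chi$, we find

$$
d\eta^2=-\frac{dU\,dV}{1+UV}. \tag{9}
$$

A fluid sphere is thus a curve in the two-dimensional black hole metric of Witten [20], and its arc length is $\sqrt2\ln A$. The geodesics of this metric are elementary, and they suggest the change of variables below.

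Write $U=e^{\chi}(a+b)$ and $V=e^{-\chi}(a-b)$, that is,

$$
a+b=\sqrt2\,g,\qquad a-b=\frac{\sigma^2-1}{\sqrt2\,g},\qquad \sigma^2=1+a^2-b^2. \tag{10}
$$

We have $\sqrt8\,g(\sigma-a)=1-(\sigma-\sqrt2 g)^2$ and $\sqrt8\,g(\sigma+a)=(\sigma+\sqrt2 g)^2-1$. The inequality $|a|<\sigma$ therefore holds exactly when

$$
|\sigma-\sqrt2\,g|<1<\sigma+\sqrt2\,g. \tag{11}
$$

In this region there are unique angles $\alpha,\psi\in(-\pi/2,\pi/2)$ such that

$$
a=\tan\alpha\cos\psi,\qquad b=\sin\psi,\qquad \sigma=\sec\alpha\cos\psi. \tag{12}
$$

Note that $a+b=\sec\alpha\,\sin(\alpha+\psi)$.

Forming $e^{-\chi}dU\mp e^{\chi}dV$ turns Eqs. (8) into $\sigma\,d\eta=a\,d\chi+db$ and $b\,d\chi+da=0$. In terms of the angles,

$$
\begin{aligned}
&d\eta=\sin\alpha\,d\chi+\cos\alpha\,d\psi,\\
&\sin\psi\,(d\chi-\tan\alpha\,d\psi)+\cos\psi\,d\tan\alpha=0 .
\end{aligned}\tag{13}
$$

Now let

$$
\tau=\chi-\psi\tan\alpha,\qquad F=\eta-\psi\sec\alpha. \tag{14}
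$$

Direct differentiation gives the identities

$$
dF-\sin\alpha\,d\tau=d\eta-\sin\alpha\,d\chi-\cos\alpha\,d\psi,\qquad
d\chi-\tan\alpha\,d\psi=d\tau+\psi\,d\tan\alpha .
$$

The field equations are therefore equivalent to

$$
\omega_0\equiv dF-\sin\alpha\,d\tau=0,\qquad \omega_1\equiv d\tan\alpha+J(\psi)\,d\tau=0, \tag{15}
$$

where

$$
J(\psi)=\frac{\sin\psi}{\cos\psi+\psi\sin\psi},\qquad J_{,\psi}=\frac{\cos^2\psi}{(\cos\psi+\psi\sin\psi)^2}>0. \tag{16}
$$

The function $J$ maps $(-\pi/2,\pi/2)$ onto $(-2/\pi,2/\pi)$ and has an analytic inverse. We denote by $\mathcal S=\mathbb R^2\times(-\pi/2,\pi/2)^2$ the space of the states $(\tau,F,\alpha,\psi)$.

### A. Metric, matter and centre

Eqs. (1) and (2) give $\hat{\mathcal A}=-\mathcal A^2+\mathcal A\phi/2+3\mathcal E/2$. Differentiating $\chi=\ln[Ar/(\sqrt2\mathcal A)]$, we get

$$
\chi_{,\eta}=\frac{3}{\sqrt8}\left(1-\frac{\mathcal E}{2\mathcal A^2}\right). \tag{17}
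$$

We also have $\mathcal A^2=Ae^{-\chi}(a+b)/2$ and $\mathcal A\phi=\sqrt2Ae^{-\chi}z$. Using $p=AV-\mathcal A^2$ and $\mu+3p=3\mathcal E+3\mathcal A\phi$, we can express all the physical quantities as

$$
\begin{aligned}
&A=e^{\eta/\sqrt2},\qquad r^2=(a+b)\,e^{\chi-\eta/\sqrt2},\qquad dl=\frac{r\,d\eta}{2(a+b)},\\
&B=z^{-2},\qquad z=\sigma-\frac{a+b}{\sqrt2},\\
&p=\tfrac12Ae^{-\chi}(a-3b),\qquad \mu+3p=\sqrt2\,Ae^{-\chi}\left[3\sigma-2(a+b)\,\chi_{,\eta}\right].
\end{aligned}\tag{18}
$$

The surface lies at $\tan\alpha=3\tan\psi$.

Eqs. (15) remain regular at $\alpha+\psi=0$. At such a point $U=0$, $\sigma=z=1$ and $U_{,\eta}=e^\chi>0$. If $d\eta\neq0$ there, $r^2=U/A$ is a smooth parameter, $A$ and $B$ are smooth functions of it, and $B=1$ at $r=0$. The point is automatically a regular centre.

### B. Range of the new variables

We now show that every star lies in $\mathcal S$.

Since $m\ge0$, we have $0<z\le1$. Moreover $m(R)>0$, because otherwise $\mu\equiv0$, $p\sqrt A$ is constant and $p(R)\neq0$. Eq. (5) then gives $g>0$ and $\sigma>1$ for $0<r\le R$. As $g=\sigma-z\ge\sigma-1$, Eq. (6) implies

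$$
r\hat\sigma\le(\sigma-1)(3-\sigma).
$$

At the centre $\sigma=1$, and $(\sigma-1)/r$ is bounded. Gronwall's inequality for $3-\sigma$ gives $\sigma<3$, an estimate due to Bondi [21].

The inequalities (11) follow. Clearly $\sigma+\sqrt2g>1$ and $\sigma-\sqrt2g=z-(\sqrt2-1)g<1$. From $p\ge0$ and $1<\sigma<3$ we also get

$$
2g^2\le2(\sigma^2-1)<(\sigma+1)^2,
$$

so that $\sigma-\sqrt2g>-1$.

At the centre $g/r^2\to(\mu_c+3p_c)/6>0$. Hence $a$, $b$, $\chi$ and $\eta$ are smooth functions of $r^2$, and $d\eta/d(r^2)>0$ on the whole closed interval. Finally,

$$
a(0)=\frac{3p_c}{\sqrt2\,(\mu_c+3p_c)}<1=\sigma(0). \tag{19}
$$

The star, including its centre and surface, is thus a smooth curve in $\mathcal S$.

It remains to see when $\tau$ is a parameter on this curve. Put $\kappa=\chi_{,\eta}-\sin\alpha$. Eqs. (13) and (14) give

$$
\psi_{,\eta}=\cos\alpha-\kappa\tan\alpha,\qquad
(\tan\alpha)_{,\eta}=-\frac{\kappa\tan\psi}{\cos^2\alpha},\qquad
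\tau_{,\eta}=\frac{\kappa\,(1+\psi\tan\psi)}{\cos^2\alpha}. \tag{20}
$$

If $\mathcal E\le0$, Eq. (17) yields

$$
\kappa\ge\frac{3}{\sqrt8}-1>0, \tag{21}
$$

which holds at the centre too, by continuity. In this case $\tau_{,\eta}>0$ throughout the star.

## IV. Reconstructing the general solution

Wherever $\tau$ is a parameter, Eqs. (15) simply define $\alpha$ and $\psi$ in terms of $F(\tau)$. With a prime for $d/d\tau$,

$$
\boxed{\;
\begin{aligned}
&\alpha=\arcsin F',\qquad &&\psi=-J^{-1}\!\left(\frac{F''}{(1-F'^2)^{3/2}}\right),\\
&\eta=F+\psi\sec\alpha,\qquad &&\chi=\tau+\psi\tan\alpha .
\end{aligned}\;} \tag{22}
$$

Eqs. (12) and (18), with $\chi_{,\eta}=\chi'/\eta'$, complete the solution. The quantities $r$, $A$, $B$ and $p$ depend only on $\tau$, $F$, $F'$ and $F''$. The density also contains $F'''$.

If instead $\kappa$ vanishes on an interval, Eqs. (15) and (20) show that $\tau$, $F$ and $\alpha$ are constant there. Eqs. (14) and (18) then give an elementary solution with $\psi$ as the parameter. We call these solutions *exceptional*. By Eq. (17) they have $\mathcal E>0$.

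Combining these facts with Section III, we have proved our main result.

**Theorem 1.**

*(i) Let $F$ be any smooth function with $|F'|<1$ and $|F''|<\frac2\pi(1-F'^2)^{3/2}$. On every interval where $\alpha+\psi>0$ and $\eta'\neq0$, Eqs. (22), (12) and (18) define an exact solution with isotropic pressure. An end point where $\alpha+\psi=0$ and $\eta'\ne0$ is a regular centre.*

*(ii) Every star with non-increasing mean density is obtained in this way, from centre to surface, from a single function $F$ with $\eta'>0$. This function is unique once the unit of length and the normalisation of $t$ are fixed.*

*(iii) An arbitrary star has this form on every interval where $\kappa\ne0$, and is exceptional on every interval where $\kappa\equiv0$. The union of these intervals is dense in $[0,R]$.*

If the density is only continuous at the surface, as for most polytropes, the same proof applies on $0\le r<R$.

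### A. Optimality of the formula

Eqs. (22) contain $J^{-1}$, and their parameter is not a familiar radial coordinate. We now prove that neither feature can be removed, even with more free functions or more derivatives.

By a *finite formula* we mean a smooth map $\Phi$ into $\mathcal S$ from an open set of the variables $(\lambda,f_i,f_i^{(1)},\dots,f_i^{(n)})$, which gives a solution of Eqs. (15) for every choice of the finitely many functions $f_i(\lambda)$. We call it *general* if its image contains an open set of states. Eqs. (22) are an example.

By Sard's theorem, a general formula is a submersion on some open box. Let $n$ be the highest order of the derivatives on which $\Phi$ actually depends there. Choose a variable $y=f_j^{(n)}$ and shrink the box so that $\partial_y\Phi\neq0$.

Let $D$ be the total derivative with respect to $\lambda$, and let $\theta_i^k=df_i^{(k)}-f_i^{(k+1)}d\lambda$. The Lie derivative along $D$ satisfies $\mathcal L_D\theta_i^k=\theta_i^{k+1}$. The pullbacks of $\omega_0$ and $\omega_1$ annihilate $D$ whatever the values of the $f_i^{(n+1)}$. They therefore contain no $df_i^{(n)}$, and

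$$
\omega_0=\sum_{i,\;k<n}c_{ik}\,\theta_i^k,\qquad \omega_1=\sum_{i,\;k<n}\tilde c_{ik}\,\theta_i^k ,
$$

where the coefficients involve derivatives of order at most $n$.

Since $\Phi$ is a submersion, $\omega_0\ne0$. Let $\ell$ be the largest index for which some $c_{i\ell}$ is not identically zero, and shrink the box so that this coefficient never vanishes. From $d\omega_0=\cos^3\!\alpha\;d\tau\wedge\omega_1$ and Cartan's formula we get $\mathcal L_D\omega_0=\cos^3\!\alpha\,(D\tau)\,\omega_1$. Comparing the coefficients of $\theta_i^{\ell+1}$,

$$
c_{i\ell}=\cos^3\!\alpha\,(D\tau)\,\tilde c_{i,\ell+1}. \tag{23}
$$

Hence $D\tau$ is nonzero and independent of the derivatives of order $n+1$. This means that $\tau$ is independent of those of order $n$. Because $\omega_0$ and $\omega_1$ contain no $df_i^{(n)}$, the same is true of $F$ and $\alpha$. It follows that $\partial_y\psi\neq0$.

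Now $J(\psi)=-D\tan\alpha/D\tau$, and both numerator and denominator are affine in $y$. Freezing all the other variables, we obtain

$$
\psi(y)=J^{-1}\!\left(\frac{k_1y+k_2}{k_3y+k_4}\right),\qquad k_1k_4\neq k_2k_3, \tag{24}
$$

with constants $k_1,\dots,k_4$. Every general finite formula thus contains $J^{-1}$.

To see that this function is not elementary, we use a theorem of Rosenlicht [22], as was done for the Lambert function in Ref. [23]. Recall that a Liouvillian extension of a differential field is obtained by adjoining finitely many integrals, exponentials of integrals and algebraic elements.

> Let $\Bbbk$ be a differential field of characteristic zero. Let $u$ and $v$ lie in a Liouvillian extension with the same constants, and satisfy $u'/u=v'$. If $\Bbbk(u,v)$ is algebraic over both $\Bbbk(u)$ and $\Bbbk(v)$, then $u$ and $v$ are algebraic over $\Bbbk$.

Suppose that $\psi(y)$ is Liouvillian, and take $\Bbbk=\mathbb C(y)$, $v=2i\psi$ and $u=e^v$. By Eq. (24),

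$$
\frac1{J(\psi)}=\psi+\cot\psi=\frac{v}{2i}+i\,\frac{u+1}{u-1}
$$

belongs to $\Bbbk$. Hence $\Bbbk(u)=\Bbbk(v)$, and $u$ and $v$ are algebraic functions of $y$. On their compact Riemann surface, $du/u=dv$ has no residues. So $u$ has no zeros or poles and is constant, which contradicts $\partial_y\psi\ne0$.

If $r$, $A$ and $B$ were elementary in $\lambda$ and the $f_i^{(k)}$, so would be $g=zr\,DA/(2A\,Dr)$. By Eqs. (10) and (12), $\psi$ would be elementary too. Freezing the other variables at generic values would make $\psi(y)$ elementary, which we have just excluded.

Finally, $\eta=F+\psi\sec\alpha$ depends on $y$. Thus $D\eta$ depends on $f_j^{(n+1)}$ and cannot be a function of $\lambda$ and the state alone. But if $\lambda$ were the proper distance, the area radius, the isotropic radius or $A$, then $D\eta$ would equal, respectively,

$$
\frac{\sqrt8\,g}{r},\qquad \frac{\sqrt8\,g}{rz},\qquad \frac{\sqrt8\,g}{\lambda},\qquad \frac{\sqrt2}{\lambda}.
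$$

This proves the following.

**Theorem 2.** *Every general finite formula contains $J^{-1}$, in the sense of Eq. (24). In no such formula are $r$, $A$ and $B$ all elementary. In no such formula is the argument of the free functions the area radius, the isotropic radius, the proper distance or $A$.*

The expectation of Ref. [9] is therefore correct in the coordinates used by the earlier algorithms, but not in general.

## V. Reconstructing physically relevant solutions

A cubic polynomial already gives an acceptable star. Take

$$
F=\epsilon\left(\tau-\frac{\tau^3}{9}\right),\qquad \epsilon>0. \tag{25}
$$

The ratios $\alpha/\epsilon$ and $\psi/\epsilon$ are smooth in $(\tau,\epsilon)$ near $\epsilon=0$. As $\epsilon\to0$ we have $A,z\to1$, $\chi\to\tau$ and

$$
\frac{a+b}{\epsilon}\to\frac{(1+\tau)(3-\tau)}{3},\qquad
\frac{a-3b}{\epsilon}\to\frac{3-6\tau-\tau^2}{3},
$$

$$
\frac{\eta'}{\epsilon}\to\frac{5-\tau^2}{3},\qquad
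\mu\to\sqrt2\,e^{-\tau}\,\frac{9-4\tau-\tau^2}{5-\tau^2},
$$

uniformly with all derivatives on $|\tau|\le2$.

The simple zeros at $\tau=-1$ and $\tau=2\sqrt3-3$ persist for small $\epsilon$, and give the centre and the surface. Between them the last fraction is positive, with derivative $-4(\tau^2-2\tau+5)/(5-\tau^2)^2<0$. Also $p'=O(\epsilon)$. Eq. (25) thus defines an exact acceptable star for every sufficiently small $\epsilon$.

Theorem 2 forbids an elementary general formula, but it allows large families of elementary solutions. We now construct a dense one. As in the examples of Refs. [8, 9], the idea is to make the integrands rational.

Set $w=\tan\psi$ and $h=\sec\alpha+\tan\alpha>0$. For a parameter $\lambda$ and a function $q(\lambda)$, consider the system

$$
h_{,\lambda}=-wq,\qquad
(\eta+\chi)_{,\lambda}=\frac{h\,w_{,\lambda}}{1+w^2}+q,\qquad
(\eta-\chi)_{,\lambda}=\frac{w_{,\lambda}}{h(1+w^2)}-\frac{q}{h^2}. \tag{26}
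$$

Since $2\sec\alpha=h+h^{-1}$ and $2\tan\alpha=h-h^{-1}$, it can be rewritten as

$$
(\tan\alpha)_{,\lambda}=-\frac{wq\sec\alpha}{h},\qquad
\chi_{,\lambda}=\psi_{,\lambda}\tan\alpha+\frac{q\sec\alpha}{h},\qquad
\eta_{,\lambda}=\psi_{,\lambda}\sec\alpha+\frac{q\tan\alpha}{h}.
$$

These expressions satisfy Eqs. (13) identically. Conversely, by Eqs. (20), every star satisfies them with the smooth function $q=\kappa\,h\,\eta_{,\lambda}\sec\alpha$.

If $w$ and $q$ are polynomials, so is $h$. Then $\eta$ and $\chi$ are finite sums of rational functions, logarithms and arctangents, and $r$, $A$, $B$, $\mu$ and $p$ are elementary in $\lambda$. We call these the solutions of *polynomial type*.

Now take any acceptable star, put $\lambda=r^2/R^2\in[0,1]$ and fix an integer $N\ge1$. By the Weierstrass theorem there are polynomials $w_j\to w$ and $q_j\to q$ in $C^{N+2}$. Adding polynomials of degree at most two, whose coefficients tend to zero, we arrange that

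$$
w_j(0)=w(0),\qquad w_j(1)=w(1),\qquad w_{j,\lambda}(1)=w_{,\lambda}(1),\qquad q_j(1)=q(1).
$$

Next we add $\delta_j(1-\lambda)w_j$ to $q_j$, choosing $\delta_j$ so that

$$
\int_0^1w_jq_j\,d\lambda=\int_0^1wq\,d\lambda .
$$

Eq. (19) gives $w(0)\ne0$, so $\int_0^1(1-\lambda)w^2d\lambda>0$ and $\delta_j\to0$.

We solve Eqs. (26) with $h_j(0)=h(0)$, $\eta_j(1)=\eta(1)$ and $\chi_j(1)=\chi(1)$. The integral condition gives $h_j(1)=h(1)$. For large $j$ we have $h_j>0$, and the functions $\alpha_j,\psi_j,\eta_j,\chi_j$ converge in $C^{N+2}$.

At $\lambda=0$ the angles are unchanged. This point is therefore a regular centre, with the same $p_c/\mu_c$ by Eq. (19). At $\lambda=1$ the state and $\chi_{,\eta}$ are unchanged. By Eqs. (18), $p_j=0$ there, and $R$, $M$ and $\mu(R)$ are also unchanged.

The original star satisfies the strict inequalities

$$
\eta_{,\lambda}>0,\qquad (r^2)_{,\lambda}>0,\qquad z>0,\qquad \mu_{,\lambda}<0,\qquad p_{,\lambda}/\mu_{,\lambda}<1
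$$

on the compact interval $[0,1]$, so they persist for large $j$. Since $\mu_j$ decreases to $\mu(R)\ge0$, it is positive inside the star. The conservation law $(p\sqrt A)_{,\eta}=-\mu\sqrt{A/8}$ then shows that $p_j$ is positive inside as well. Lastly, $r_j^2\to R^2\lambda$ in $C^{N+2}$ with fixed end values, so the convergence also holds with $r^2$ as the variable. We have proved:

**Theorem 3.** *For every acceptable star and every $N$, there is a sequence of acceptable stars of polynomial type whose $A$, $B$, $\mu$ and $p$ converge to those of the given star in $C^N$, as functions of $r^2\in[0,R^2]$. They can be chosen with exactly the same mass, radius, surface density and ratio $p_c/\mu_c$.*

Unlike a truncated series, each member of the sequence solves the Einstein equations exactly. In particular, any mass and radius attained by an acceptable star are attained by an elementary one.

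## VI. Generating Theorems

The deformations of Refs. [1, 3] add a constant to a known solution and require integrations. Eqs. (22) instead allow us to add an arbitrary function, $F\to F+H(\tau)$. On the states this acts as

$$
\tilde\tau=\tau,\qquad \tilde F=F+H,\qquad \sin\tilde\alpha=\sin\alpha+H',\qquad
J(\tilde\psi)\cos^3\tilde\alpha=J(\psi)\cos^3\alpha-H''. \tag{27}
$$

Wherever its image lies in $\mathcal S$, this map takes solutions of Eqs. (15) to solutions, with no integration.

Suppose that the seed is an acceptable star, and that $H$ is small in $C^4$ and supported in a shell strictly between the centre and the surface. The defining inequalities involve at most four derivatives of $F$ and are strict on the shell. The new solution is therefore an acceptable star. It coincides exactly with the seed in both the core and the envelope, so the mass, radius, central density, central pressure and central redshift are all unchanged.

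Next take any two stars with non-increasing mean density, given by functions $F_1$ and $F_2$ on intervals $I_1$ and $I_2$. Let $T$ be the increasing affine map from $I_1$ onto $I_2$, and put $H=F_2\circ T-F_1$. The map

$$
(\tau,F)\to\big(T(\tau),\,F+H(\tau)\big) \tag{28}
$$

takes the graph of $F_1$ to that of $F_2$. By Theorem 1, it takes the whole of the first star to the whole of the second.

We can also find all the *pointwise* generating theorems, by which we mean the local diffeomorphisms of $\mathcal S$ that preserve the solutions of Eqs. (15). The argument is Bäcklund's [24]. Use $x_1=\sin\alpha$ and $x_2=-J(\psi)\cos^3\alpha$ as coordinates, so that Eqs. (15) read

$$
dF=x_1\,d\tau,\qquad dx_1=x_2\,d\tau. \tag{29}
$$

The tangents to the solutions span the plane generated by $\partial_{x_2}$ and $\partial_\tau+x_1\partial_F+x_2\partial_{x_1}$. Adding their commutator $\partial_{x_1}$ gives $\ker\omega_0$, and the null direction of $d\omega_0$ on $\ker\omega_0$ is $\partial_{x_2}$.

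A pointwise generating theorem must preserve all of these. It therefore induces a transformation of $(\tau,F,x_1)$ which preserves $dF-x_1d\tau$ up to a factor, that is, a contact transformation. Its action on $x_2$ is then fixed by $\tilde x_2=d\tilde x_1/d\tilde\tau$. Conversely, any contact transformation prolonged in this way preserves Eqs. (29). This proves our last result.

**Theorem 4.** *The pointwise generating theorems are, locally, exactly the prolonged contact transformations of $(\tau,F,\sin\alpha)$. Any two stars with non-increasing mean density are related, from centre to surface, by a single transformation of the form (28).*

The theorems of Refs. [1, 3] are not of this kind, because they depend on integrals of the seed solution.

## VII. Conclusions

We have solved without quadratures the differential constraint which limits the reconstruction algorithm of Ref. [1]. The best earlier algorithms need one integration, different for each choice of the free function. Eqs. (22) need only derivatives and the fixed function $J^{-1}$. They hold across the whole of any star which satisfies Buchdahl's hypothesis, because Bondi's estimate keeps the star inside the domain of the variables and $\mathcal E\le0$ makes $\tau$ monotone. Theorem 2 shows that neither $J^{-1}$ nor the departure from the usual radial coordinates can be avoided.

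The same variables show that the scarcity of acceptable elementary solutions in the catalogues is not a property of the field equations, since such solutions are dense among acceptable stars. They also give generating theorems which connect any two stars with non-increasing mean density in one step.

As in every reconstruction method, the equation of state is an output. Prescribing it turns Eqs. (18) into a third order differential equation for $F$, which we have not solved. We have also not considered stability, nor the solutions outside the region (11), none of which is a star in the sense of Section II.
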